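# Stability of radially symmetric, monotone vorticities of 2D Euler equations without higher moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded, radially non-increasing steady vorticities of the Euler equations in $\mathbb R^2$ under nonnegative perturbations. Choi and Lim proved their stability in a norm weighted by the angular impulse, with a rate for compactly supported profiles and without one for profiles having a finite sixth moment. We prove an explicit estimate for every profile of finite impulse, and show that its rate is the best that the classical conservation laws can give. Up to translation, $L^p$-stability needs no moment of the profile, and not even finite circulation: it holds for every profile in $L^q$, $q<2$. The weighted stability fails for integrable profiles whose first moment is infinite.

## 1. Introduction

A circular flow whose vorticity decreases away from its center is one of the basic steady states of an ideal fluid. This paper asks how much decay at infinity such a vortex needs in order to be stable.

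The equations are
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad \omega|_{t=0}=\omega_0 .\tag{1.1}$$
Let $\omega_0\in L^q\cap L^\infty(\mathbb R^2)$ for some $q\in[1,2)$. Yudovich's theory [17, 9] gives a unique global solution, carried by the measure-preserving flow of a bounded, log-Lipschitz velocity. (The uniqueness proof also works for $q>1$, since $u\omega\in L^\infty_tL^2_x$ gives $u(t)-u(0)\in L^2$.) In particular, $\omega(t)$ is equimeasurable with $\omega_0$. We write $\|\cdot\|_p$ for the $L^p$-norm, and
$$J(g):=\int|x|^2g\,dx,\qquad \|g\|_{J_p}:=\|g\|_p+J(|g|).$$
Hölder's inequality gives $\|g\|_1\le\pi\|g\|_{J_p}$. If $\omega_0\ge0$ and $J(\omega_0)<\infty$, then the angular impulse $J(\omega)$ and the moment $\int x\,\omega\,dx$ are conserved.

Let $B_r=\{|x|<r\}$ and $D=B_1$. A *profile* is a nonzero function $\zeta(x)=f(|x|)$, where $f$ is bounded, nonnegative, non-increasing and tends to zero. The profiles considered below are steady solutions of (1.1).

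### 1.1. Main results

The $L^1$-stability of $1_D$ is due to Wan–Pulvirenti [15] in disks and to Sideris–Vega [13] in the plane. Marchioro–Pulvirenti [10] treated monotone profiles in disks. For monotone profiles in the plane, Choi–Lim [4] proved
$$\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_p}\le C\big[\delta^{\frac1{2p}}+\delta\big],\qquad \delta=\|\omega_0-\zeta\|_{J_p},\quad \omega_0\ge0,\tag{1.2}$$
when $\zeta$ has compact support. They also proved $J_p$-stability, without a rate, when $\int|x|^6\zeta\,dx<\infty$. Our first result removes both hypotheses.

**Theorem 1.1** (finite impulse). *Let $p\in[1,\infty)$ and $M\ge1$. There is $C=C(p,M)$ such that, if a profile $\zeta$ satisfies*
$$\|\zeta\|_\infty+J(\zeta)\le M,\qquad \int_D\zeta\,dx\ge \frac1M,\tag{1.3}$$
*then for every nonnegative $\omega_0\in L^\infty$ with $0<\delta:=\|\omega_0-\zeta\|_{J_p}<\infty$,*
$$\sup_{t\ge0}\|\omega(t)-\zeta\|_{J_p}\le C\Big[\delta^{\frac14}+\big(\delta\log(e+\delta^{-1})\big)^{\frac1{2p}}+\delta\Big].\tag{1.4}$$
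*If in addition*
$$\int_{|y|>r}\zeta\,dy\le A(1+r^2)f(r)\quad\text{for all } r>0,\tag{1.5}$$
*then (1.2) holds with $C=C(p,M,A)$.*

Every profile of finite impulse satisfies (1.3) for some $M$. Finite impulse is no extra assumption in the setting of [4], where $J(\omega_0)$ and $\|\omega_0-\zeta\|_{J_p}$ are both finite. For $p\ge2$, (1.4) differs from (1.2) only by a logarithm. Condition (1.5) holds for compactly supported profiles, for the Gaussian, and for $(1+|x|)^{-\beta}$ with $\beta>2$.

The next result shows that the conservation laws permit both the power $1/4$ and the logarithm. By the energy we mean $-\frac1{4\pi}\iint\log|x-y|\,\omega(x)\omega(y)\,dxdy$.

**Theorem 1.2** (optimality for the conservation laws). *Let $p\in[1,\infty)$. There is $c>0$ such that, for arbitrarily small $\delta>0$, one can find a profile $\zeta$ satisfying (1.3) with $M=5$ and bounded, compactly supported $\omega_0,\omega_1\ge0$ with the following properties. The functions $\omega_0,\omega_1$ are equimeasurable, they have the same energy, impulse and moment $\int x\,\omega\,dx$, and*
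$$\|\omega_0-\zeta\|_{J_p}=\delta,\qquad \|\omega_1-\zeta\|_{J_p}\ge c\Big[\delta^{\frac14}+\big(\delta\log\delta^{-1}\big)^{\frac1{2p}}\Big].$$

Now we leave the class of finite impulse. Define
$$w_1(x):=\log(e+|x|),\qquad w_q(x):=(1+|x|)^{\frac{2(q-1)}{2-q}}\quad(1<q<2).$$

**Theorem 1.3** (no moment). *Let $q\in[1,2)$, let $\zeta\in L^q$ be a profile, and let $p\in(1,\infty)$ with $p\ge q$. For every $\varepsilon>0$ there is $\delta>0$ such that, if a nonnegative $\omega_0\in L^\infty$ satisfies*
$$\|\omega_0-\zeta\|_p+\int w_q\,|\omega_0-\zeta|\,dx\le\delta,\tag{1.6}$$
*then*
$$\sup_{t\ge0}\inf_{a\in\mathbb R^2}\|\omega(t,\cdot+a)-\zeta\|_p\le\varepsilon .$$
*If $q=1$, then (1.6) with $\delta$ small also implies*
$$\sup_{t\ge0}\inf_{a\in\mathbb R^2}\|\omega(t,\cdot+a)-\zeta\|_1\le C(\zeta,p)\big(\delta\log\delta^{-1}\big)^{1/2}.$$

For $q\le3/2$, (1.6) follows from smallness in $J_p$. For integrable profiles, a logarithm replaces the weight $|x|^2$. As in [4], none of the constants depends on $\|\omega_0\|_\infty$ or on the support of $\omega_0$.

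For slowly decaying profiles, the weight $|x|^2$ cannot be kept in the conclusion.

**Theorem 1.4** (infinite first moment). *Let $\zeta\in L^1$ be a profile with $\int|x|\zeta\,dx=\infty$. If $\omega_0\in L^\infty$ satisfies $J(|\omega_0-\zeta|)<\infty$ and $\int x(\omega_0-\zeta)\,dx\ne0$, then*
$$\sup_{t\ge0}J(|\omega(t)-\zeta|)=\infty .$$

For example, take $\zeta=(1+|x|)^{-\beta}$, for which [4] requires $\beta>8$. This profile is:

- $J_p$-stable, with the estimate (1.2), for $\beta>4$;
- $L^p$-stable under $J_p$-small perturbations for $\beta>2$ (Remark 3.2);
- stable up to translation for $\beta>1$;
- $J_p$-unstable for $2<\beta\le3$.

**Remark 1.5.** Three questions are not settled here. Theorem 1.2 concerns the conservation laws only, and we do not know whether actual trajectories attain (1.4). We do not decide $J_p$-stability when the first moment is finite and the impulse is infinite, as for $3<\beta\le4$. Finally, our stability results keep the condition $\omega_0\ge0$; see [1] for a recent discussion of it.

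The energy was used for circular patches by Wan–Pulvirenti [15], Tang [14] and Brownfield [3]. The last of these also uses the impulse to locate the center. Yan–Yao [16] proved a quantitative Riesz inequality for bounded densities whose rearrangement has compact support. Gallay–Šverák [6] studied the second variation of the energy at integrable monotone vortices. For non-integrable monotone vortices, Binz–Coiculescu [2] proved uniqueness of the steady solution.

### 1.2. Key ideas

We compare $\omega$ with $\zeta$ one level set at a time. The resulting functional is the many-level form of the patch identity in [5, 13], and is a version of the pseudomomentum of [11]; see also [7]. Summing over levels by the Cauchy–Schwarz inequality, instead of cutting at a large radius, removes the sixth moment. This gives the exponent $1/(4p)$.

To go further we use the energy deficit between $\omega$ and its rearrangement. We write it as an integral over scales of nonnegative terms, so that it makes sense when the energy and the circulation are infinite. The core of the vortex is controlled by a truncated quadratic kernel, an idea of Yan–Yao [16]. The positivity of the logarithmic energy then carries this control to the whole tail. The conservation of $\int x\,\omega\,dx$ and of $J$ fixes the center.

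Section 2 develops these functionals. Section 3 proves Theorems 1.1 and 1.3, and Section 4 proves Theorems 1.2 and 1.4.

## 2. Variational method

In this section $g,h$ are bounded and nonnegative, and their level sets $\{g>s\}$, $\{h>s\}$ have finite measure for $s>0$. We write $g^*$ for the symmetric-decreasing rearrangement, and
$$\Gamma_g(r):=\int_{B_r}g\,dx,\qquad g^\sigma:=(g-\sigma)_+ .$$
We use Riesz's rearrangement inequality and the nonexpansivity $\|g^*-h^*\|_p\le\|g-h\|_p$; see [8, Ch. 3].

### 2.1. Level set functionals

A *weight* is a non-decreasing, locally absolutely continuous $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. We write $w(x)=w(|x|)$. Besides $r^2$, the main examples are
$$W(r):=\log(1+r^2),\qquad \psi_g(r):=\int_0^r\Gamma_{g^*}(\rho)\frac{d\rho}\rho .$$
Since $\Gamma_{g^*}(r)/r^2$ is non-increasing,
$$\tfrac12\Gamma_{g^*}(1)\,W'\le\psi_g'\le\big(\pi\|g\|_\infty+\|g\|_1\big)W'.\tag{2.1}$$

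Given a profile $\zeta$, define $r_s\ge 0$ by $\{\zeta>s\}=B_{r_s}$ up to null sets. Put
$$T_s:=\{g>s\}\,\triangle\,B_{r_s},\qquad H_s:=B_{r_s}\setminus\{g>s\}.$$
The layer-cake formula gives
$$|g-\zeta|=\int_0^\infty 1_{T_s}\,ds,\qquad \int_0^\infty r_s^{k+2}ds=\frac{k+2}{2\pi}\int|x|^k\zeta\,dx\quad(k\ge0).\tag{2.2}$$

**Definition 2.1.** For a weight $w$, set
$$\Lambda_w(g):=\int_0^\infty\Big(\int_{\{g>s\}}w-\int_{\{g^*>s\}}w\Big)ds=\int_0^\infty w'\,(\Gamma_{g^*}-\Gamma_g)\,dr,$$
$$Q_w(g)=Q_w(g;\zeta):=\int_0^\infty\!\!\int_{T_s}|w(x)-w(r_s)|\,dx\,ds .$$
For $w=r^2$ we write $Q$ in place of $Q_w$.

Both quantities lie in $[0,\infty]$ and increase with $w'$. If $\int wg<\infty$, then $\Lambda_w(g)=\int w(g-g^*)$. For a set $E$ of finite measure,
$$\int_{E\triangle B_r}|w-w(r)|=\int_E(w-w(r))-\int_{B_r}(w-w(r)).$$
Applying this to the level sets of $g$ and of $g^*$ gives
$$Q_w(g)=\Lambda_w(g)+Q_w(g^*).\tag{2.3}$$
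Treating $T_s\setminus H_s$ and $H_s$ separately gives
$$Q_w(g)\le\int w\,|g-\zeta|\,dx+\int_0^\infty w(r_s)|H_s|\,ds.\tag{2.4}$$

**Lemma 2.2.** *Let $\zeta\le M$ be a profile.*

*(i) We have*
$$\|\min(g,M)-\zeta\|_1^2\le4\pi M\,Q(g),\qquad J(|g-\zeta|)\le Q(g)+\sqrt{8J(\zeta)Q(g)}.$$

*(ii) If $g\le M$ and $\lambda=Q_W(g)$, then*
$$\|g-\zeta\|_1\le C\sqrt{(M+\|\zeta\|_1)\lambda}+\lambda,\qquad \int|x||g-\zeta|\,dx\le C\sqrt{\big(M+J(\zeta)+J(g)\big)\lambda},$$
*where $C$ is absolute.*

*Proof.* The set $\{\,||x|^2-r^2|\le\ell\,\}$ has measure at most $2\pi\ell$. So for every set $T$,
$$\int_T\big||x|^2-r^2\big|\,dx\ge\int_0^\infty(|T|-2\pi\ell)_+\,d\ell=\frac{|T|^2}{4\pi}.\tag{2.5}$$
Hence $\int|T_s|^2ds\le4\pi Q(g)$. By (2.2),
$$\|\min(g,M)-\zeta\|_1=\int_0^M|T_s|\,ds,\qquad J(|g-\zeta|)\le Q(g)+\int r_s^2|T_s|\,ds.$$
The Cauchy–Schwarz inequality and (2.2) give (i).

For (ii), only $s<M$ contributes. Let $\lambda_s=\int_{T_s}|W-W(r_s)|$. Let $T_s'$ be the part of $T_s$ where $1+|x|^2\le e(1+r_s^2)$, and let $T_s''$ be the rest. On $T_s'$,
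$$|W-W(r_s)|\ge\frac{||x|^2-r_s^2|}{e(1+r_s^2)}.$$
On $T_s''$, $W-W(r_s)\ge1$. Therefore (2.5) gives
$$|T_s'|^2\le4\pi e(1+r_s^2)\lambda_s,\qquad |T_s''|\le\lambda_s .$$
Integration in $s$ gives the first bound. For the second, note that $|x|^2\le e(1+r_s^2)$ on $T_s'$ and that $T_s''\subset\{g>s\}$. Thus
$$\int|x||g-\zeta|\,dx\le C\int_0^M(1+r_s^2)\sqrt{\lambda_s}\,ds+\sqrt{\lambda J(g)},$$
and we conclude by the Cauchy–Schwarz inequality and (2.2). ∎

### 2.2. Energy deficit

**Definition 2.3.** For $g,h\in L^2$, put $I_\rho(g,h):=\iint_{|x-y|<\rho}g(x)h(y)\,dxdy$ and
$$\mathcal D(g,h):=\int_0^\infty\big[I_\rho(g^*,h^*)-I_\rho(g,h)\big]\frac{d\rho}{\rho},\qquad \mathcal D(g):=\mathcal D(g,g).$$

The integrand is nonnegative by Riesz's inequality. Moreover $\mathcal D(g)=\iint\mathcal D(1_{\{g>s\}},1_{\{g>s'\}})\,ds\,ds'$. Consequently, if $g_1,g_2$ are truncations of $g$, meaning functions $(\min(g,b)-\sigma)_+$ with $0\le\sigma<b\le\infty$, then
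$$\mathcal D(g_1,g_2)\le\mathcal D(g).\tag{2.6}$$

Let $\mathcal X$ be the space of bounded functions $\varphi$ with $\int w_1|\varphi|<\infty$. On $\mathcal X$ define
$$L(\varphi_1,\varphi_2):=\iint\log|x-y|\,\varphi_1(x)\varphi_2(y)\,dxdy .$$
Since $-2\log d=\int_0^\infty(e^{-\tau d^2}-e^{-\tau})\,d\tau/\tau$ and Gaussians are positive definite, $-L$ is positive semidefinite on functions of mean zero. We denote the corresponding seminorm by $\|\cdot\|_*$.

**Lemma 2.4.** *For nonnegative $g,h\in\mathcal X$,*
$$\mathcal D(g,h)=L(g,h)-L(g^*,h^*)=\Lambda_{\psi_g}(h)+\Lambda_{\psi_h}(g)+L(g-g^*,h-h^*).\tag{2.7}$$
*In particular,*
$$\mathcal D(g)+\|g-g^*\|_*^2=2\Lambda_{\psi_g}(g).\tag{2.8}$$

*Proof.* The first equality follows from $\log d=\int_0^\infty(1_{\{\rho\ge1\}}-1_{\{d<\rho\}})\,d\rho/\rho$. By Newton's theorem, $\log|\cdot|*g^*$ equals $\psi_g$ up to a constant. Hence $L(g^*,h-h^*)=\Lambda_{\psi_g}(h)$, and the second equality follows by bilinearity. ∎

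**Lemma 2.5.** *Let $0\le\omega_0\in L^q\cap L^\infty$ with $q\in[1,2)$, and suppose $\omega_0^\sigma\in\mathcal X$ for all $\sigma>0$. Let $\omega_\sigma$ be the solution with datum $\omega_0^\sigma$. Then, for every $t$, $\omega_\sigma(t)\to\omega(t)$ in $L^2$ as $\sigma\to0$, and*
$$\mathcal D(\omega(t))\le\sup_{\sigma>0}\mathcal D(\omega_0^\sigma).$$

*Proof.* The velocities $u_\sigma$ are bounded and log-Lipschitz, uniformly in $\sigma$. So along a subsequence their flows and inverse flows converge locally uniformly, to a measure-preserving flow $\Phi$ and its inverse. Since $\omega_0^\sigma\to\omega_0$ in $L^q\cap L^2$, we get $\omega_\sigma(t)\to\omega_0\circ\Phi_t^{-1}$ in $L^q\cap L^2$. By the uniform $L^\infty$ bound, the velocities at each time converge uniformly. The limit therefore solves (1.1), and it equals $\omega$ by uniqueness.

Bounded velocity gives $\omega_\sigma(t)\in\mathcal X$. Differentiating $L(\omega_\sigma,\omega_\sigma)$ along trajectories produces an absolutely convergent integral, equal to
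$$2\int\omega_\sigma\,u_\sigma\cdot\nabla(\log|\cdot|*\omega_\sigma)\,dx=0 .$$
By (2.7), $\mathcal D(\omega_\sigma(t))=\mathcal D(\omega_0^\sigma)$. Both $I_\rho$ and the rearrangement are continuous in $L^2$, so Fatou's lemma finishes the proof. ∎

### 2.3. Coercivity

We begin with functions whose support has finite measure. The argument adapts the truncated kernel of [16].

**Lemma 2.6.** *Suppose that $|\{g>0\}|\le\pi R^2$, $m=\|g\|_1>0$ and $\mathcal D(g)<\infty$. Then $g\in\mathcal X$, and there is $a\in\mathbb R^2$ with*
$$\Lambda_W(g(\cdot+a))\le C(1+R^2)\,m^{-1}\,\mathcal D(g),$$
*where $C$ is absolute.*

*Proof.* Replacing $g$ by $m^{-1}R^2g(R\,\cdot)$, we may assume $R=m=1$. Then $g^*$ is supported in $\overline D$, and $J(g^*)\le1$. Define the weight
$$k(\rho)=\rho^2\quad(\rho\le12),\qquad k(\rho)=144\big(1+2\log(\rho/12)\big)\quad(\rho\ge12).$$
It satisfies $W'\le k'\le288/\rho$, $k(\rho)\le\rho^2$ and $k(2\rho)\le4k(\rho)$. Since $\iint k(x-y)g^*g^*=2J(g^*)$,
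$$d:=\iint k(x-y)g(x)g(y)\,dxdy-2J(g^*)=\int_0^\infty k'(\rho)\big[I_\rho(g^*,g^*)-I_\rho(g,g)\big]d\rho\le288\,\mathcal D(g).$$
It suffices to find $a$ with $\Lambda_k(g(\cdot+a))\le18d$.

By averaging in $y$, we may translate $g$ so that $\int kg\le d+2$. This shows that $g\in\mathcal X$, and it settles the case $d\ge1$.

Let $d<1$, so that $\int kg\le3$. Write $g_1=g1_{B_6}$ and $g_2=g-g_1$, with masses $m_1,m_2$. Put $F=\int kg_2$. Then
$$36m_2\le F\le3,\qquad \int_{B_3}g\ge\frac23 .$$
Let $a$ be the center of mass of $g_1$. Then $|a|^2\le3/m_1<4$, and
$$G:=\int|x-a|^2g_1\,dx-J(g_1^*)\ge0 .$$

We use three facts.

- Since $k$ is quadratic on $B_{12}$, we have $\iint k\,g_1g_1=2m_1(G+J(g_1^*))$.
- Since $k(x-y)\ge k(x)/4$ for $|x|\ge6$ and $|y|\le3$, we have $2\iint k\,g_1g_2\ge F/3$.
- Since $g^*-g_1^*$ is nonnegative, has mass $m_2$ and is supported in $\overline D$, we have $J(g_1^*)\le J(g^*)\le J(g_1^*)+m_2$.

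Together they give
$$d\ge2m_1G+\frac F3-4m_2\ge G+\frac29F .$$
Finally, $k(x-a)\le4k(x)$ for $|x|\ge6$. Hence
$$\Lambda_k(g(\cdot+a))=\int k(x-a)g\,dx-J(g^*)\le G+4F\le18d .\qquad∎$$

Now we remove the dependence on the support.

**Proposition 2.7.** *Let $N\ge1$. If $\|g\|_\infty\le N$, $\|g\|_1\le N$, $\Gamma_{g^*}(1)\ge1/N$ and $\mathcal D(g)<\infty$, then there is $a\in\mathbb R^2$ with*
$$\Lambda_W(g(\cdot+a))\le C(N)\,\mathcal D(g).$$

*Proof.* Put $s_0=1/(2\pi N)$. For $0<\sigma<s_0$, split $g^\sigma$ into a core and a tail:
$$g_1=(g-s_0)_+,\qquad g_2=(\min(g,s_0)-\sigma)_+ .$$
We have $\Gamma_{g_1^*}(1)\ge1/(2N)$ and $|\{g_1>0\}|\le2\pi N^2$. By (2.6) and Lemma 2.6, both functions lie in $\mathcal X$. After a translation of $g$ that does not depend on $\sigma$, the same lemma gives
$$\Lambda_W(g_1)\le C\,\mathcal D(g).$$

By (2.1), $\psi_{g_1}'\ge W'/C$ and $\psi_{g_i}'\le CW'$. In particular (2.8) gives $\|g_i-g_i^*\|_*^2\le C\Lambda_W(g_i)$ for $i=1,2$. Apply (2.7) to the pair $g_1,g_2$, and drop the nonnegative term $\Lambda_{\psi_{g_2}}(g_1)$. The Cauchy–Schwarz inequality for $-L$ yields
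$$\frac1C\Lambda_W(g_2)\le\Lambda_{\psi_{g_1}}(g_2)\le\mathcal D(g_1,g_2)+\|g_1-g_1^*\|_*\|g_2-g_2^*\|_*\le\mathcal D(g)+C\sqrt{\Lambda_W(g_1)\Lambda_W(g_2)} .$$
Since $\Lambda_W(g_2)$ is finite, it follows that $\Lambda_W(g_2)\le C\mathcal D(g)$. Thus
$$\Lambda_W(g^\sigma)=\Lambda_W(g_1)+\Lambda_W(g_2)\le C\mathcal D(g).$$
Let $\sigma\to0$ and use monotone convergence. ∎

## 3. Stability estimate

Write $\theta_0=\omega_0-\zeta$, and fix $M\ge\|\zeta\|_\infty$. The sets $H_s$ now refer to $g=\omega_0$. As in [4], high values of the vorticity are handled by a cut-off. Equimeasurability gives
$$\|(\omega(t)-M)_+\|_p=\|(\omega_0-M)_+\|_p\le\|\theta_0\|_p,$$
and therefore
$$\|\omega(t,\cdot+a)-\zeta\|_p\le M^{1-\frac1p}\,\|\min(\omega(t,\cdot+a),M)-\zeta\|_1^{\frac1p}+\|\theta_0\|_p\tag{3.1}$$
for all $a\in\mathbb R^2$ and $p\ge1$. Since a disk minimizes $\int_E|x|^\alpha$ among sets of given measure, (2.2) also gives
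$$\int_0^\infty|H_s|^{1+\frac\alpha2}ds\le\frac{\alpha+2}{2}\,\pi^{\frac\alpha2}\int|x|^\alpha|\theta_0|\,dx\qquad(\alpha\ge0).\tag{3.2}$$

### 3.1. Estimates from the impulse

**Lemma 3.1.** *Let $\omega_0\ge0$, $J(\zeta)<\infty$ and $\eta:=J(|\theta_0|)<\infty$. Then*
$$Q(\omega(t))=Q(\omega_0)\le\eta+2\sqrt{J(\zeta)\eta}.$$
*For any profile satisfying (1.5), of finite impulse or not, $Q(\omega_0)\le C(A)\,(\eta+\|\theta_0\|_1)$.*

*Proof.* By (2.3), $Q(\omega)=J(\omega)-J(\omega^*)+Q(\omega^*)$, and each term is conserved. By (2.2) and (3.2),
$$\int r_s^2|H_s|\,ds\le\Big(\frac2\pi J(\zeta)\Big)^{1/2}(2\pi\eta)^{1/2}.$$
Now (2.4) gives the first claim.

For the second, note that $x\in H_s$ exactly when $\omega_0(x)\le s<\zeta(x)$. As $r_s$ is non-increasing and $\omega_0\ge0$, whenever $\omega_0(x)<\zeta(x)$ we have
$$\frac1{|\theta_0(x)|}\int_{\omega_0(x)}^{\zeta(x)}r_s^2\,ds\le\frac1{\zeta(x)}\int_0^{\zeta(x)}r_s^2\,ds=|x|^2+\frac1{\pi\zeta(x)}\int_{|y|>|x|}\zeta\,dy .$$
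Under (1.5) the right side is at most $C(A)(1+|x|^2)$. Multiply by $|\theta_0(x)|$, integrate, and use (2.4). ∎

**Remark 3.2.** Suppose only that (1.5) holds, and let $\delta=\|\theta_0\|_{J_p}$. The functions $\omega_0^\sigma$ and $\zeta^\sigma$ have finite impulse, and $Q(\omega_0^\sigma;\zeta^\sigma)\le Q(\omega_0;\zeta)\le C\delta$. Apply Lemmas 3.1 and 2.2(i) and (3.1) to this pair. Letting $\sigma\to0$ by Lemma 2.5, we obtain
$$\sup_{t\ge0}\|\omega(t)-\zeta\|_p\le C\big[\delta^{\frac1{2p}}+\delta\big],$$
even when $J(\zeta)=\infty$.

### 3.2. Stability up to translation

In this subsection we assume the hypotheses of Theorem 1.3, with $\delta\le1/2$ in (1.6). Set $\psi=\psi_\zeta$ and
$$\mu(\delta):=\delta\log\delta^{-1}\quad(q=1),\qquad \mu(\delta):=\delta^{2-q}\quad(1<q<2).$$
Constants depend on $\zeta,p,q$. When $q=1$, they depend on $\zeta$ only through upper bounds for $M$, $\|\zeta\|_1$ and $1/\Gamma_\zeta(1)$.

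**Lemma 3.3.** *We have $Q_W(\omega_0)+Q_\psi(\omega_0)\le C\mu(\delta)$ and $\sup_{t\ge0}\mathcal D(\omega(t))\le C\mu(\delta)$.*

*Proof.* **Step 1: the case $q=1$.** By (2.1) it is enough to bound $Q_W(\omega_0)$. On the part of $H_s$ where $|x|^2\ge r_s$, we have $W(r_s)\le2W(x)$. The rest of $H_s$ has measure at most $\min(|H_s|,\pi r_s)$. So (2.4) gives
$$Q_W(\omega_0)\le3\int W|\theta_0|\,dx+\int W(r_s)\min(|H_s|,\pi r_s)\,ds .$$
The first term is at most $C\delta$. The levels with $r_s\le\delta^{-2}$ contribute at most $W(\delta^{-2})\|\theta_0\|_1\le C\mu(\delta)$. On the other levels $r_sW(r_s)\le C\delta r_s^2$, and $\int r_s^2\,ds=\|\zeta\|_1/\pi$.

**Step 2: the case $q>1$.** By (2.1) it is enough to bound $Q_\psi(\omega_0)$. Let $h(r)$ be the mean of $\zeta$ over $B_r$, and let $b(r)$ be the mean of $h$ over $B_r$. Then
$$f\le h\le b,\qquad \psi'=\pi rh,\qquad \psi=\frac\pi2r^2b .$$
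Hardy's inequality in the variable $r^2$ gives $\|b\|_q\le C\|\zeta\|_q$. Since $b$ is non-increasing, also $r^2b^q\le C$.

In particular $\psi\le Cr^{2-2/q}\le Cw_q$, so $\int\psi|\theta_0|\le C\delta$. Put $n=1/(q-1)$, which satisfies $n+1-q=q(n-1)$. Then
$$\int_0^\infty\psi(r_s)^n\,ds=\int_0^\infty(\psi^n)'f\,dr\le C\int_0^\infty(r^2b^q)^{n-1}\,b^q\,r\,dr\le C .$$
The exponent conjugate to $n$ is $1/(2-q)=1+\alpha/2$, where $\alpha=2(q-1)/(2-q)$. Hölder's inequality and (3.2) give $\int\psi(r_s)|H_s|\,ds\le C\delta^{2-q}$. Now use (2.4).

**Step 3: the deficit.** Let $g=\omega_0^\sigma$ with $\sigma>0$. Since $g\le\zeta^\sigma+|\theta_0|$, we have $g\in\mathcal X$. With $p'=p/(p-1)$ and $\chi(r)=\min(r,1)^{2/p'}$,
$$\Gamma_{g^*}(r)\le\Gamma_\zeta(r)+\sup_{|E|=\pi r^2}\int_E|\theta_0|\,dx\le\Gamma_\zeta(r)+C\delta\chi(r).$$
For $r\ge1$ the right side is at most $C\Gamma_\zeta(r)$. Hence $\psi_g'\le C\psi'+C\delta\chi'$. By (2.3) and nonexpansivity,
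$$\Lambda_\psi(g)\le\Lambda_\psi(\omega_0)\le Q_\psi(\omega_0),\qquad \Lambda_\chi(g)\le\|g-g^*\|_1\le2\|g-\zeta^\sigma\|_1\le2\delta .$$
So (2.8) gives $\mathcal D(g)\le C\mu(\delta)$, uniformly in $\sigma$. Lemma 2.5 completes the proof. ∎

**Lemma 3.4.** *Let $0\le\sigma<\|\zeta\|_\infty$, with $\sigma>0$ if $q>1$. If $\delta\le\delta_\sigma$, then for each $t\ge0$ there is $a\in\mathbb R^2$ such that $g=(\min(\omega(t,\cdot+a),M)-\sigma)_+$ satisfies*
$$Q_W(g;\zeta^\sigma)\le C_\sigma\,\mu(\delta),\qquad \|g-\zeta^\sigma\|_1\le C_\sigma\sqrt{\mu(\delta)} .$$
*Here $\delta_\sigma>0$ and $C_\sigma$ may also depend on $\sigma$.*

*Proof.* The profile $\zeta^\sigma$ is integrable. The rearrangement $g^*=(\min(\omega_0^*,M)-\sigma)_+$ is independent of $t$ and $a$, and $\|g^*-\zeta^\sigma\|_1\le\delta$. So for small $\delta$, Proposition 2.7 applies with a fixed $N$. Together with (2.6) and Lemma 3.3, it gives $a$ with $\Lambda_W(g)\le C_\sigma\mu(\delta)$. Moreover, by (2.3),
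$$Q_W(g^*;\zeta^\sigma)\le Q_W(\omega_0^*;\zeta)\le Q_W(\omega_0;\zeta)\le C\mu(\delta).$$
The first bound now follows from (2.3), and the second from Lemma 2.2(ii). ∎

*Proof of Theorem 1.3.* For $q=1$, take $\sigma=0$ in Lemma 3.4 and use (3.1), with the exponents $1$ and $p$.

For $q>1$, we have $\zeta\in L^p$, so we can choose $\sigma\in(0,\|\zeta\|_\infty)$ with $\|\min(\zeta,\sigma)\|_p\le\varepsilon/4$. Take $a$ and $g$ from Lemma 3.4. Outside $g$, the function $\omega(t,\cdot+a)$ consists of a part equimeasurable with $\min(\omega_0,\sigma)$ and a part equimeasurable with $(\omega_0-M)_+$. Therefore
$$\|\omega(t,\cdot+a)-\zeta\|_p\le M^{1-\frac1p}\|g-\zeta^\sigma\|_1^{\frac1p}+2\|\min(\zeta,\sigma)\|_p+2\delta .$$
For small $\delta$ this is at most $\varepsilon$, uniformly in $t$. ∎

### 3.3. Stability in $J_p$

*Proof of Theorem 1.1.* Under (1.5), Lemma 3.1 gives $Q(\omega(t))\le C\delta$. Then Lemma 2.2(i) and (3.1) give (1.2).

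We turn to (1.4). Since $\|\omega(t)\|_{J_p}$ is conserved,
$$\|\omega(t)-\zeta\|_{J_p}\le\delta+2\|\zeta\|_{J_p}.$$
So we may assume that $\delta$ is small in terms of $p$ and $M$. Lemma 3.1 gives $Q(\omega(t))\le C\sqrt\delta$, and Lemma 2.2(i) gives
$$J(|\omega(t)-\zeta|)+\|\min(\omega(t),M)-\zeta\|_1\le C\delta^{1/4}.\tag{3.3}$$
With (3.1), this proves (1.4) for $p=1$.

Let $p>1$ and $\mu=\delta\log\delta^{-1}$. Condition (1.6) holds with $q=1$ and with $C\delta$ in place of $\delta$. By (1.3), the constants of Section 3.2 depend only on $p$ and $M$. Fix $t$, and take $a$ from Lemma 3.4 with $\sigma=0$. Put $h=\omega(t,\cdot+a)$ and $g=\min(h,M)$. Then
$$Q_W(g)\le C\mu,\qquad \|g-\zeta\|_1\le C\sqrt\mu .$$

It remains to bound $a$. We have $\|h-g\|_1\le\pi\delta$, and the conservation of $J$ gives $J(h)\le C(1+|a|^2)$. By Lemma 2.2(ii) and the Cauchy–Schwarz inequality,
$$\int|x||h-\zeta|\,dx\le\int|x||g-\zeta|\,dx+\sqrt{\pi\delta J(h)}\le C\sqrt\mu\,(1+|a|).$$
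On the other hand, the conservation of $\int x\,\omega\,dx$ gives
$$\int x\,(h-\zeta)\,dx=\int x\,\theta_0\,dx-a\,\|\omega_0\|_1 .$$
Here $|\int x\,\theta_0\,dx|\le C\delta$ and $\|\omega_0\|_1\ge1/(2M)$. Hence $|a|\le C\sqrt\mu\,(1+|a|)$, and so $|a|\le C\sqrt\mu$ for small $\delta$.

Finally,
$$\|\zeta(\cdot-a)-\zeta\|_1\le4|a|\int_0^Mr_s\,ds\le C|a| .$$
Therefore $\|\min(\omega(t),M)-\zeta\|_1\le C\sqrt\mu$. Combining this with (3.1) and (3.3) proves (1.4). ∎

## 4. Limits of the estimate

### 4.1. Optimality of the rate

*Proof of Theorem 1.2.* We write $\approx$ for equality up to positive factors independent of the small parameter $\kappa>0$. Let $E(\alpha,\beta)=\{\alpha\le|x|^2<\beta\}$ and $S=\kappa^{-1/2}$. Define
$$\zeta=(1-\kappa)1_D+\kappa1_{E(0,S+1)},\qquad \omega_0=\zeta-\kappa1_{E(2,3)} .$$
For small $\kappa$, (1.3) holds with $M=5$, and $\delta=\|\omega_0-\zeta\|_{J_p}\approx\kappa$. Also
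$$\omega_0^*=(1-\kappa)1_D+\kappa1_{E(0,S)},\qquad J(\omega_0)-J(\omega_0^*)=\pi\kappa(S-2).$$

Construct $g$ from $\omega_0^*$ by two exchanges. Exchange its values on $E(1-b_1,1)$ and $E(1,1+b_1)$, and then its values on $E(S-b_2,S)$ and $E(S,S+b_2)$. Here $0\le b_1\le N(\kappa\log\kappa^{-1})^{1/2}$, with $N$ a large fixed constant, and $b_2>0$ is determined by
$$(1-\kappa)b_1^2+\kappa b_2^2=\kappa(S-2).$$
For small $\kappa$ we have $b_2^2\approx S$, so the four annuli are disjoint. The function $g$ is radial and equimeasurable with $\omega_0$, and $J(g)=J(\omega_0)$.

For a radial $h\ge 0$ in $\mathcal X$, Newton's theorem and Definition 2.1 give
$$\mathcal D(h)=\int_0^\infty(\Gamma_{h^*}^2-\Gamma_h^2)\frac{dr}r,\qquad \Lambda_{\psi_h}(h)=\int_0^\infty\Gamma_{h^*}(\Gamma_{h^*}-\Gamma_h)\frac{dr}r .$$
By (2.1), it follows that $\mathcal D(h)\approx\Lambda_W(h)$ for $h=\omega_0$ and $h=g$. Computing $\Lambda_W$ directly,
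$$\mathcal D(\omega_0)\approx\kappa\log\kappa^{-1},\qquad \mathcal D(g)\approx b_1^2+\kappa b_2^2/S\approx b_1^2+\kappa,$$
with factors independent of $N$ once $\kappa$ is small.

Fix $N$ large and then take $\kappa$ small. By continuity, some $b_1$ gives $\mathcal D(g)=\mathcal D(\omega_0)$, and necessarily $b_1^2\approx\kappa\log\kappa^{-1}$. Let $\omega_1$ be this $g$. By (2.7), it has the same energy as $\omega_0$. Both moments $\int x\,\omega_i\,dx$ vanish. Restricting to $E(1-b_1,1)$ and to $E(S-b_2,S)$, respectively, we obtain
$$\|\omega_1-\zeta\|_p\ge c\,b_1^{1/p},\qquad J(|\omega_1-\zeta|)\ge c\,\kappa b_2S\approx\kappa^{1/4}.\qquad∎$$

### 4.2. Growth of the weighted norm

*Proof of Theorem 1.4.* Put $\theta=\omega-\zeta$ and $v=K*\theta$. Suppose that $N:=\sup_tJ(|\theta(t)|)<\infty$. Constants below depend only on $\|\zeta\|_1+\|\omega_0\|_1$, which also bounds $\|\theta(t)\|_1$.

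Identify $\mathbb R^2$ with $\mathbb C$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We use the usual symmetrization [12]: for $h\in L^1\cap L^\infty$ and $\phi\in C_c^2$,
$$\int h\,(K*h)\cdot\nabla\phi\,dx=\frac12\iint K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)h(x)h(y)\,dxdy .\tag{4.1}$$

First take $\phi=x\,\chi(|x|/R)$ and $h=\omega$. Since $\int\phi\zeta=0$ and $|\nabla^2\phi|\le C/R$, we get $|\frac d{dt}\int\phi\theta|\le C/R$. Letting $R\to\infty$ shows that
$$P:=\int x\,\theta(t)\,dx$$
is constant in time. It is nonzero by hypothesis.

Next take $\phi=x\,\gamma(|x|)$ with $\gamma(r)=r^3\chi(r/R)$. Then $|\phi|\le|x|^4$, $|\phi|\le4R^2|x|^2$ and $|\nabla^2\phi|\le C|x|^2$. Since $\zeta$ is steady,
$$\frac d{dt}\int\phi\theta\,dx=\int\theta\,(K*\zeta)\cdot\nabla\phi\,dx+\int\theta\,v\cdot\nabla\phi\,dx+\int\zeta\,v\cdot\nabla\phi\,dx .$$
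The first term is at most $CN$ in modulus, because $(K*\zeta)\cdot\nabla\phi=i\,\Gamma_\zeta(|x|)\,\phi/(2\pi|x|^2)$. The second is at most $CN$ by (4.1).

For the third, note that $\phi-\gamma(r)x$ vanishes on $\partial B_r$ and that $\operatorname{div}v=0$. Hence
$$\int_{B_r}v\cdot\nabla\phi\,dx=\gamma(r)\int_{B_r}v\,dx=-\frac i2\gamma(r)\int y\,\min\Big(1,\frac{r^2}{|y|^2}\Big)\theta(y)\,dy .$$
The last integral differs from $P$ by at most $\int_{|y|>r}|y||\theta|\,dy\le N/r$. Set $r=r_s$, integrate in $s$, and use $\int r_s^2\,ds=\|\zeta\|_1/\pi$. We arrive at
$$\Big|\frac d{dt}\int\phi\theta\,dx+\frac i2P\int_0^\infty\gamma(r_s)\,ds\Big|\le CN .$$
Integrate over $0\le t\le R^2$. Since $|\int\phi\theta|\le4R^2N$, this gives
$$|P|\int_0^\infty r_s^3\,\chi(r_s/R)\,ds\le CN\qquad\text{for all }R>0 .$$
Letting $R\to\infty$ and using (2.2), we find $\int|x|\zeta\,dx<\infty$, a contradiction. ∎

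## References

[1] K. Abe, K. Choi, I.-J. Jeong, G. Qin, *Lamb dipole stability without sign condition*, arXiv:2609.33578.

[2] T. Binz, M. P. Coiculescu, *The stability and uniqueness of the power-law vortex*, arXiv:2612.10078.

[3] J. Brownfield, *Stability of the Rankine vortex and perimeter growth in vortex patches*, arXiv:2511.09772.

[4] K. Choi, D. Lim, *Stability of radially symmetric, monotone vorticities of 2D Euler equations*, Calc. Var. PDE 61 (2022), 120.

[5] D. G. Dritschel, *Nonlinear stability bounds for inviscid, two-dimensional, parallel or circular flows with monotonic vorticity, and the analogous three-dimensional quasi-geostrophic flows*, J. Fluid Mech. 191 (1988).

[6] T. Gallay, V. Šverák, *Arnold's variational principle and its application to the stability of planar vortices*, arXiv:2110.13739.

[7] M. Lemou, *Extended rearrangement inequalities and applications to some quantitative stability results*, Comm. Math. Phys. 348 (2016).

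[8] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.

[9] A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge Univ. Press, 2002.

[10] C. Marchioro, M. Pulvirenti, *Some considerations on the nonlinear stability of stationary planar Euler flows*, Comm. Math. Phys. 100 (1985).

[11] M. E. McIntyre, T. G. Shepherd, *An exact local conservation theorem for finite-amplitude disturbances to non-parallel shear flows, with remarks on Hamiltonian structure and on Arnol'd's stability theorems*, J. Fluid Mech. 181 (1987).

[12] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. PDE 20 (1995).

[13] T. C. Sideris, L. Vega, *Stability in $L^1$ of circular vortex patches*, Proc. AMS 137 (2009).

[14] Y. Tang, *Nonlinear stability of vortex patches*, Trans. AMS 304 (1987).

[15] Y. H. Wan, M. Pulvirenti, *Nonlinear stability of circular vortex patches*, Comm. Math. Phys. 99 (1985).

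[16] X. Yan, Y. Yao, *Sharp stability for the interaction energy*, arXiv:2008.07502.

[17] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
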